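\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ts}{t_{\mathfrak s}}
\newcommand{\one}{\mathbf 1}

\title{Error Bounds for the Formal Abstraction of a Markov Process\\ by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The aim of this article is to simplify the proof of a theorem of Esmaeil Zadeh Soudjani and Abate, which bounds the uniform distance between the state density of a Markov process and its approximation by a finite Markov chain. The original argument introduces an intermediate truncated process and estimates the truncation and partitioning errors separately, in four inductions. We replace these with one induction on a two-sided pointwise inequality, whose step is a single application of the transition operator. The resulting bound is also stronger: wherever the original adds a truncation term to a partitioning term, we take their maximum. Two conditions that are implicit in the original proof are made explicit, and examples show that neither can be dropped.
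\end{abstract}

\section{Introduction}
\label{sec:intro}

A Markov process on a continuous space seldom has a state distribution that can be written in closed form. A common remedy is to abstract the process as a finite Markov chain, whose distribution is obtained by matrix multiplication. For use in verification, the abstraction has to come with an explicit error bound.

Averaging the dynamics over the cells of a partition goes back to Ulam \cite{Ulam60}. Explicit errors for finite abstractions are derived in \cite{APKL10,SA13} for probabilistic invariance, by backward recursions. The forward problem of approximating the state density is solved in \cite{SA14,SA15}. The main result there, \cite[Theorem 4.2]{SA15}, is a bound in the supremum norm that accounts both for the truncation of an unbounded space and for the partition of what remains.

Later contributions measure the error in other ways. Bounds in the $\ell^1$ norm for reductions of finite chains appear in \cite{AACK21,MS24}, and continuous-space systems are treated in total variation in \cite{FPLL24} and in Wasserstein distance in \cite{FAML25}. These results do not give the uniform bound of \cite{SA15}, and we know of no proof of that bound other than the original one.

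In this work we prove the bound by propagating the enclosure
\[
\psi_t-B_t\ \le\ \pi_t\ \le\ \one_{\Lambda_t}\psi_t+B_t .
\]
Here $\pi_t$ is the true density, $\psi_t$ is its approximation, $\Lambda_t$ is the region where the process is expected to be at time $t$, and $B_t$ is the error bound. Because of the indicator on the right, the same inequality controls the error on the grid and the tails of the density, so truncation needs no analysis of its own. The abstraction, the sets $\Lambda_t$, the running example and the elementary one-step estimates come from \cite{SA15}. Propagating upper and lower bounds through a monotone operator is the classical comparison method of numerical analysis. Our contribution is the choice of the enclosure, and the proof invokes no result of \cite{SA15}.

Section~\ref{sec:prelim} fixes the model and the assumptions. Section~\ref{sec:abs} constructs the chain, states the error bounds and discusses their range of validity. Section~\ref{sec:appl} collects consequences and compares the two proofs. The complete proof is in Appendix~\ref{app:proofs}.

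\smallskip
Throughout, $\mathbb N_m=\{1,\dots,m\}$ and $\mathbb Z_m=\{0,\dots,m\}$. The indicator of a set $A$ is $\one_A$, and inequalities between functions are pointwise.

\section{Model, Assumptions, and Objective}
\label{sec:prelim}

Let $\cS$ be a separable metric space, with distance written $\|s-s'\|$. Integrals are taken with respect to a $\sigma$-finite measure $\cL$, such as the Lebesgue measure on $\mathbb R^d$. As in \cite{SA15}, all sets and functions below are taken to be measurable. We consider a discrete-time Markov process on $\cS$ with initial density $\pi_0$ and transition density $\ts(\bar s|s)$. Its state densities satisfy
\[
\pi_{t+1}=K\pi_t,\qquad\text{where}\quad (Kf)(\bar s)=\int_\cS \ts(\bar s|s)f(s)\,ds .
\]
The objective is to approximate $\pi_0,\dots,\pi_N$, for a given horizon $N$, in the norm $\|f\|_\infty=\sup_\cS|f|$.

\begin{asm}
\label{ass:tail}
There are sets $\Gamma\subset\cS^2$ and $\Lambda_0\subset\cS$, and constants $\epsilon,\varepsilon_0\ge0$, with
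\[
\ts(\bar s|s)\le\epsilon\quad\text{for }(s,\bar s)\notin\Gamma,
\qquad
\pi_0(s)\le\varepsilon_0\quad\text{for }s\notin\Lambda_0 .
\]
\end{asm}

\begin{asm}
\label{ass:lip}
There are finite constants $\lambda,M\ge 0$ such that, for all $s,\bar s,\bar s'\in\cS$,
\[
|\ts(\bar s|s)-\ts(\bar s'|s)|\le\lambda\|\bar s-\bar s'\|,
\qquad
\int_\cS \ts(\bar s|u)\,du\le M .
\]
\end{asm}

The constants $\lambda$ and $M$ are called $\lambda_{\mathfrak f}$ and $M_{\mathfrak f}$ in \cite{SA15}. The remaining hypothesis of that paper, Lipschitz continuity of $\pi_0$, enters only in Theorem~\ref{thm:main}.

\begin{exa}
\label{ex:lin}
Let $s(t+1)=as(t)+b+\sigma w(t)$ on $\cS=\mathbb R$, where $a,\sigma>0$ and the $w(t)$ are independent standard normal variables. Then $\ts(\bar s|s)=\phi_\sigma(\bar s-as-b)$, with $\phi_\sigma$ the centred normal density of variance $\sigma^2$. Suppose that $\pi_0$ vanishes outside a bounded interval $\Lambda_0$, and let $\Gamma=\{(s,\bar s):|\bar s-as-b|\le\alpha\sigma\}$ for some $\alpha>0$. Both assumptions hold, with
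\[
\varepsilon_0=0,\qquad \epsilon=\frac{\phi_1(\alpha)}{\sigma},\qquad
\lambda=\frac1{\sigma^2\sqrt{2\pi e}},\qquad M=\frac1a .
\]
\end{exa}

\section{Markov Chain Abstraction and Quantification of its Error}
\label{sec:abs}

\subsection{Construction of the Markov Chain}

We recall the construction of \cite{SA15}. Starting from $\Lambda_0$, define
\begin{equation}
\label{eq:Lambda}
\Lambda_{t+1}=\{\bar s\in\cS:\ (s,\bar s)\in\Gamma\text{ for some }s\in\Lambda_t\},
\qquad
\Upsilon=\bigcup_{t=0}^N\Lambda_t .
\end{equation}
The set $\Upsilon$ is supposed bounded. It is partitioned into cells $\cA_1,\dots,\cA_n$ of finite positive measure and of diameter at most $\delta$, and we put $\cA_{n+1}=\cS\setminus\Upsilon$. The chain has state set $\mathbb N_{n+1}$. State $n+1$ is absorbing, and the other transition probabilities and the initial distribution are
\[
P_{ij}=\frac1{\cL(\cA_i)}\int_{\cA_j}\int_{\cA_i}\ts(\bar s|s)\,ds\,d\bar s,
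\qquad
p_0(j)=\int_{\cA_j}\pi_0(s)\,ds,
\qquad i\in\mathbb N_n,\ j\in\mathbb N_{n+1}.
\]
The rows of $P$ sum to one by Tonelli's theorem, so $p_t=p_0P^t$ is a probability vector. The approximation of $\pi_t$ is
\[
\psi_t=\sum_{i=1}^n\frac{p_t(i)}{\cL(\cA_i)}\,\one_{\cA_i}.
\]
It vanishes outside $\Upsilon$ and is a \emph{sub-density}, that is, a nonnegative function of integral at most one.

\subsection{Enclosure of the State Density}

\begin{thm}
\label{thm:encl}
Let Assumptions~\ref{ass:tail} and \ref{ass:lip} hold, and define
\[
B_0=\max\{\varepsilon_0,\|\pi_0-\psi_0\|_\infty\},
\qquad
B_{t+1}=MB_t+\max\{\epsilon,\lambda\delta\}.
\]
If $B_0$ is finite, then for every $t\in\mathbb Z_N$,
\begin{equation}
\label{eq:encl}
\psi_t-B_t\ \le\ \pi_t\ \le\ \one_{\Lambda_t}\psi_t+B_t\qquad\text{on }\cS .
\end{equation}
In particular, $\|\pi_t-\psi_t\|_\infty\le B_t$.
\end{thm}

The indicator is what lets the induction close. Without it we would have to bound $K\psi_t$ outside $\Upsilon$. Assumption~\ref{ass:tail} does not bound this quantity by $\epsilon$, since $\psi_t$ may carry mass at points from which the process readily leaves $\Upsilon$. With the indicator only the mass in $\Lambda_t$ is propagated, and the assumption applies directly.

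The bound of \cite[Theorem 4.2]{SA15} is $\varepsilon_t+E_t$, where $\varepsilon_{t+1}=M\varepsilon_t+\epsilon$, $E_{t+1}=ME_t+\lambda\delta$, $E_0=\lambda_0\delta$, and $\lambda_0$ is the Lipschitz constant of $\pi_0$. With $\kappa_t=\sum_{k=0}^{t-1}M^k$, it reads
\begin{equation}
\label{eq:old}
\varepsilon_t+E_t=M^t(\varepsilon_0+\lambda_0\delta)+\kappa_t(\epsilon+\lambda\delta).
\end{equation}
To obtain it, we only have to estimate $B_0$.

\begin{thm}
\label{thm:main}
Let Assumptions~\ref{ass:tail} and \ref{ass:lip} hold, and let $\pi_0$ be $\lambda_0$-Lipschitz, either globally or just on each cell that meets $\Lambda_0$. Then for every $t\in\mathbb Z_N$,
\[
\|\pi_t-\psi_t\|_\infty
\ \le\ M^t\max\{\varepsilon_0,\lambda_0\delta\}+\kappa_t\max\{\epsilon,\lambda\delta\}
\ \le\ \varepsilon_t+E_t .
\]
\end{thm}

\noindent\textbf{Example~\ref{ex:lin} (Continued).}
If $\pi_0$ is uniform on $\Lambda_0$ and this interval is a union of cells, then $\lambda_0=0$ and
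\[
\|\pi_t-\psi_t\|_\infty\le\kappa_t\max\left\{\frac{\phi_1(\alpha)}{\sigma},\ \frac{\delta}{\sigma^2\sqrt{2\pi e}}\right\}.
\]
When $\alpha$ and $\delta$ balance the two terms, this is half of the bound \eqref{eq:old}.

\subsection{Range of Validity of the Bound}

The wording of Theorem~\ref{thm:main} departs from that of \cite[Theorem 4.2]{SA15} in two places. In both we state what the original proof uses, and in both the more liberal reading is false. The counterexamples below are instances of Example~\ref{ex:lin} with $\sigma=1$, $\alpha=3$ and $N=1$, so that $\epsilon<0.005$ and $\lambda<0.25$.

\begin{rem}[Time horizon]
The inequality in \cite{SA15} is printed for all $t\in\mathbb N$, but its proof rests on \cite[Theorem 3.3]{SA15}, which covers $t\le N$. It can fail at $t=N+1$. Take $a=1$, $b=20$, $\delta=0.01$, and the symmetric triangular density on $\Lambda_0=[0,1]$, which is globally Lipschitz with $\lambda_0=4$. Then $\Upsilon=[0,1]\cup[17,24]$ and
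\[
\psi_2(40.5)=0,\qquad \pi_2(40.5)\ge\phi_{\sqrt2}(1/2)>0.26,\qquad \varepsilon_2+E_2<0.06 .
\]
If every $\Lambda_t$ lies in $\Upsilon$, then $N$ can be increased without changing the chain, and our bounds hold at all times.
\end{rem}

\begin{rem}[Initial density]
In \cite{SA15} the density $\pi_0$ is called globally Lipschitz, the corresponding inequality is displayed only on $\Lambda_0$, and the proof applies it on every cell. Theorem~\ref{thm:main} covers the global hypothesis and the one used in that proof. It also covers the displayed one whenever $\Lambda_0$ is a union of cells.

For an arbitrary partition the displayed hypothesis is not enough. Take $a=1000$, $b=0$, and $\pi_0$ uniform on $\Lambda_0=[0,0.001]$, so that $\lambda_0=0$ on $\Lambda_0$. Divide $\Upsilon=[-3,4]$ into intervals of length $\delta=0.1$. Then $\psi_0\le10$, so $K\psi_0\le10M=0.01$. The values of $\psi_1$ on $\Upsilon$ are cell averages of $K\psi_0$, and hence
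\[
\psi_1(0.5)\le0.01,\qquad \pi_1(0.5)\ge\phi_1(1/2)>0.35,\qquad \varepsilon_1+E_1<0.03 .
\]
Theorem~\ref{thm:encl} does apply to every partition. It shows that the bound \eqref{eq:old} holds throughout $\mathbb Z_N$ as soon as it holds at $t=0$.
\end{rem}

\section{Further Applications and Comparison with the Original Proof}
\label{sec:appl}

\subsection{Other Instances of the Enclosure}

The induction proving Theorem~\ref{thm:encl} uses three properties of the approximations: each $\psi_t$ is a sub-density, $\psi_{t+1}$ vanishes outside $\Upsilon$, and $|\psi_{t+1}-K\psi_t|\le\lambda\delta$ on $\Upsilon$. It applies word for word to any sequence with these properties, and with any constant $r\ge0$ in place of $\lambda\delta$. Several other results of \cite{SA15} follow.

\begin{enumerate}
\item \emph{Truncation alone.} The truncated densities $\mu_0=\one_{\Lambda_0}\pi_0$ and $\mu_{t+1}=\one_\Upsilon K\mu_t$ have $r=0$ and $B_t=\varepsilon_t$. The enclosure gives both $\pi_t\le\varepsilon_t$ outside $\Lambda_t$ and $\|\pi_t-\mu_t\|_\infty\le\varepsilon_t$. These are Theorems 3.1 and 3.3 of \cite{SA15}.

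\item \emph{Irregular initial densities.} If the chain is started at time one from $p_1(j)=\int_{\cA_j}K\pi_0$, we may take $\psi_0=\pi_0$. The error is then at most $M^t\varepsilon_0+\kappa_t\max\{\epsilon,\lambda\delta\}$, with no continuity required of $\pi_0$.

\item \emph{Probabilistic invariance.} Build the chain on a bounded safe set $\cA$ in place of $\Upsilon$, and let $\pi_0$ be $\lambda_0$-Lipschitz on $\cA$. After restricting $\ts$ and $\pi_0$ to $\cA$, the integral of $\pi_N$ is the probability of staying in $\cA$ up to time $N$. The induction does not need $K$ to preserve mass, and it applies with $\Gamma=\cA^2$, $\Lambda_t=\cA$ and $\epsilon=\varepsilon_0=0$. That probability therefore differs from $\sum_{i=1}^n p_N(i)$ by at most $E_N\,\cL(\cA)$.
\end{enumerate}

\subsection{Comparison of the Two Proofs}

Both proofs are elementary, and the saving lies in their structure. The proof in \cite{SA15} passes through the functions $\mu_t$ and runs four inductions. They establish the tail bound on $\pi_t$, the bound on $\pi_t-\mu_t$, the representation of $\psi_t$ by iterated truncation and averaging operators, and the bound on $\mu_t-\psi_t$. A triangle inequality then adds the two errors.

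The proof in Appendix~\ref{app:proofs} has one operator, one error sequence and one induction, and compares $\pi_t$ with $\psi_t$ directly. At each step a given point incurs either the cost $\lambda\delta$ or the cost $\epsilon$ in each of the two inequalities, never both. This is why a maximum replaces the sum.

\section{Conclusions}

The uniform error bound for the Markov chain abstraction of \cite{SA15} follows from one pointwise enclosure that is carried forward by the transition operator. The argument removes the intermediate truncated process, recovers the truncation theorems as special cases, and improves the bound by a factor of up to two. It relies on positivity, so we have not addressed the separate estimates of \cite{SA15} for higher-order interpolation, whose approximations may change sign.

\appendix
\section{Proofs of the Statements}
\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:encl}]
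For $j\in\mathbb N_n$ the definitions give $p_{t+1}(j)=\sum_{i=1}^np_t(i)P_{ij}=\int_{\cA_j}K\psi_t$. Thus on each cell $\psi_{t+1}$ is the average of $K\psi_t$. The function $K\psi_t$ is $\lambda$-Lipschitz, being the integral of the $\lambda$-Lipschitz functions $\ts(\cdot|s)$ against a sub-density. Hence
\begin{equation}
\label{eq:step}
|\psi_{t+1}-K\psi_t|\le\lambda\delta\qquad\text{on }\Upsilon .
\end{equation}

We prove \eqref{eq:encl} by induction. It holds at $t=0$, because $|\pi_0-\psi_0|\le B_0$ everywhere and $\pi_0\le\varepsilon_0\le B_0$ outside $\Lambda_0$. Suppose it holds at some $t<N$. The operator $K$ is linear, preserves order and satisfies $K1\le M$, so applying it gives
\begin{equation}
\label{eq:pushed}
K\psi_t-MB_t\ \le\ \pi_{t+1}\ \le\ K(\one_{\Lambda_t}\psi_t)+MB_t .
\end{equation}
On the left, $K\psi_t\ge\psi_{t+1}-\lambda\delta$. This follows from \eqref{eq:step} on $\Upsilon$, and from $\psi_{t+1}=0$ elsewhere. On the right,
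\[
K(\one_{\Lambda_t}\psi_t)(\bar s)=\int_{\Lambda_t}\ts(\bar s|s)\psi_t(s)\,ds\ \le\
\begin{cases}
\psi_{t+1}(\bar s)+\lambda\delta, & \bar s\in\Lambda_{t+1},\\
\epsilon, & \bar s\notin\Lambda_{t+1}.
\end{cases}
\]
In the first case the integral is at most $K\psi_t(\bar s)$, and \eqref{eq:step} applies since $\Lambda_{t+1}\subset\Upsilon$. In the second case \eqref{eq:Lambda} shows that $(s,\bar s)\notin\Gamma$ for all $s\in\Lambda_t$, so the integral is at most $\epsilon\int\psi_t\le\epsilon$. Substituting these bounds in \eqref{eq:pushed} yields \eqref{eq:encl} at time $t+1$.

The bound on the norm follows from \eqref{eq:encl}, since $\one_{\Lambda_t}\psi_t\le\psi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On each cell $\psi_0$ is the average of $\pi_0$. On a cell that meets $\Lambda_0$ we therefore have $|\pi_0-\psi_0|\le\lambda_0\delta$. On the other cells, and outside $\Upsilon$, both functions take values in $[0,\varepsilon_0]$. Hence $B_0\le\max\{\varepsilon_0,\lambda_0\delta\}$. Since $B_t=M^tB_0+\kappa_t\max\{\epsilon,\lambda\delta\}$, Theorem~\ref{thm:encl} gives the first inequality, and \eqref{eq:old} gives the second.
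\end{proof}

\section{List of Symbols}

\begin{tabular}{ll}
$\ts,\ K$ & transition density and its integral operator\\
$\pi_t,\ \psi_t$ & state density and its piecewise constant approximation\\
$\epsilon,\ \varepsilon_0$ & bounds on $\ts$ outside $\Gamma$ and on $\pi_0$ outside $\Lambda_0$\\
$\lambda,\ \lambda_0$ & Lipschitz constants of $\ts(\cdot|s)$ and of $\pi_0$\\
$M,\ \kappa_t$ & bound on $K1$, and the sum $1+M+\dots+M^{t-1}$\\
$\Lambda_t,\ \Upsilon$ & sets reached from $\Lambda_0$ along $\Gamma$, and their union up to time $N$\\
$\cA_i,\ \delta$ & cells of the partition and the bound on their diameters\\
$P,\ p_t$ & transition matrix and distribution of the chain\\
$B_t,\ \varepsilon_t+E_t$ & error bounds of this article and of \cite{SA15}
\end{tabular}

\end{document}
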